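\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\me}{\widetilde{\alpha}}

\begin{document}

\title[Higher rational singularities and finite rings]{On higher rational singularities and counting points of schemes over finite rings of bounded rank}
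\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme of finite type over $\Z$ whose generic fiber is a local complete intersection of dimension $d$. By work of Aizenbud--Avni and Glazer, $|X(A)|/|A|^{d}$ is bounded on the rings $A=\Z/p^{n}\Z$ exactly when $X_{\Q}$ has rational singularities. We solve the corresponding problem for all finite local rings, filtered by rank. The ratio is bounded on those whose additive group is generated by $r+1$ elements if and only if the pair $(X_{\Q},\Jac^{r})$ is klt. In that case a Lang--Weil estimate holds uniformly on these rings. We deduce an arithmetic criterion for higher rational singularities: boundedness in rank $2k+1$ implies that $X_{\Q}$ is $k$-rational, and a $k$-rational hypersurface has bounded counts in rank $k+1$. Both ranks are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

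\subsection{Motivation}

Let $X$ be a scheme of finite type over $\Z$ and put $d=\dim X_{\Q}$. For a finite commutative ring $A$, we compare the number of $A$-points with its expected value by setting
\[
h_{X}(A):=\frac{|X(A)|}{|A|^{d}}.
\]
This function is multiplicative in $A$, so it is enough to study it on local rings. On fields it is governed by the Lang--Weil estimates \cite{LW54}, whose main term ignores the singularities of $X$. On the rings $\Z/p^{n}\Z$ it detects rational singularities. These, however, are only the local rings with cyclic additive group. Many others appear as soon as one reduces an order in a number field modulo an ideal.

Write $\Z_{q}$ for the ring of Witt vectors of $\F_{q}$, where $q$ is a power of $p$, and put $\Q_{q}=\Z_{q}[1/p]$. A finite local ring with residue field $\F_{q}$ is a $\Z_{q}$-algebra.

\begin{defn}
The \emph{rank} of a finite local ring $A$ with residue field $\F_{q}$ is the least number of generators of $A$ as a $\Z_{q}$-module, that is, $\dim_{\F_{q}}A/pA$.
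\end{defn}

The rings of rank one are the rings $\Z_{q}/p^{n}$. Rational singularities no longer suffice for boundedness in rank two. For example, for the cone $xy=z^{2}$ the function $h_{X}$ is bounded on $\Z/p^{n}\Z$ and unbounded on $(\Z/p^{n}\Z)[\epsilon]/(\epsilon^{2})$ (see Example \ref{ex:cones}). We determine, for every rank, which local complete intersections have bounded counts. We then show that the resulting hierarchy of singularities interlaces with the hierarchy of higher rational singularities from Hodge theory.

\subsection{Related work}

Throughout, a scheme with rational singularities is understood to be reduced. The case of rank one is due to Aizenbud and Avni \cite{AA18}, building on Musta\c{t}\u{a}'s work on jet schemes \cite{Mus01}. It was completed by Glazer.

\begin{thm}[{\cite{AA18}, \cite[Theorem 4.1]{Gla19}}]\label{thm:rankone}
Suppose that $X_{\Q}$ is an equidimensional local complete intersection. The following are equivalent:
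\begin{enumerate}
\item[a)] $X_{\Q}$ has rational singularities.
\item[b)] For almost all $p$, the sequence $n\mapsto h_{X}(\Z/p^{n}\Z)$ is bounded.
\item[c)] For every $q$, the sequence $n\mapsto h_{X}(\Z_{q}/p^{n})$ is bounded.
\end{enumerate}
\end{thm}

A morphism between smooth varieties in characteristic zero is called \emph{(FRS) at a point} if it is flat there and its fiber has rational singularities there. It is \emph{(FRS)} if this holds at every point. We use two results about such morphisms.

\begin{thm}[{\cite[Theorem 3.4]{AA16}}]\label{thm:AA}
Let $\varphi:U\to V$ be a morphism of smooth varieties over a finitely generated subfield $k$ of a $p$-adic field $F$, which is (FRS) at $u\in U(k)$. Then $\varphi$ pushes every smooth compactly supported measure on a sufficiently small neighborhood of $u$ in $U(F)$ to a measure with continuous density.
\end{thm}

\begin{thm}[{\cite[Theorem A and Section 4]{CGH23}}]\label{thm:CGH}
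Let $\varphi:U\to V$ be a morphism of finite type $\Z$-schemes whose generic fibers are smooth and geometrically irreducible. Suppose that $\varphi_{\Q}$ is (FRS) of relative dimension $e$. Then there is a constant $C$ such that for almost all $p$, all powers $q$ of $p$, all $n\geq1$ and all $y\in V(\Z_{q}/p^{n})$ with reduction $\overline{y}\in V(\F_{q})$,
\[
\left|\frac{|\varphi^{-1}(y)|}{q^{ne}}-\frac{|\varphi^{-1}(\overline{y})|}{q^{e}}\right|\leq\frac{C}{q}.
\]
\end{thm}

More recently, Nguyen \cite{Ngu26} obtained finer uniform estimates in terms of the poles of Igusa zeta functions. All of these results concern quotients of discrete valuation rings. On the geometric side, Musta\c{t}\u{a} \cite{Mus14} considered the generalized jet schemes $J_{B}X$, which parametrize maps to $X$ from the spectrum of an arbitrary finite algebra $B$, and raised questions about their dimension and irreducibility.

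The notions of $k$-rational and $k$-Du Bois singularities extend those of rational and Du Bois singularities, which are the case $k=0$, from functions to differential forms of degree at most $k$; see \cite{FL24}. For local complete intersections they are detected by the minimal exponent \cite{CDMO24,CDM24}. We recall this in Section \ref{subsec:minexp}.

\subsection{Main results}

Put $D_{r}=\Z[\epsilon_{1},\dots,\epsilon_{r}]/(\epsilon_{1},\dots,\epsilon_{r})^{2}$. Let $T^{r}X=J_{D_{r}}X$ be the scheme of points of $X$ equipped with $r$ tangent vectors. Let $\Jac$ be the Jacobian ideal of $X_{\Q}$, that is, the $d$-th Fitting ideal of its sheaf of differentials.

\begin{thm}\label{thm:main}
Let $X$ be a scheme of finite type over $\Z$ such that $X_{\Q}$ is a local complete intersection of pure dimension $d$, and let $r\geq0$. The following are equivalent:
\begin{enumerate}
\item[i)] For every $q$, the function $h_{X}$ is bounded on the finite local rings of rank at most $r+1$ with residue field $\F_{q}$.
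\item[ii)] There are a constant $C$ and a finite set of primes $S$ such that
\[
|h_{X}(A)-h_{X}(\F_{q})|\leq C/q
\]
for every finite local ring $A$ of rank at most $r+1$ whose residue field $\F_{q}$ has characteristic outside $S$.
\item[iii)] For almost all $p$, the sequence $n\mapsto h_{X}(D_{r}/p^{n})$ is bounded.
\item[iv)] $T^{r}X_{\Q}$ has pure dimension $(r+1)d$ and rational singularities.
\item[v)] For every algebraically closed field $K$ of characteristic zero and every commutative $K$-algebra $B$ of dimension $N\leq r+1$, the scheme $J_{B}X$ has pure dimension $Nd$ and rational singularities.
\item[vi)] $X_{\Q}$ is normal and the pair $(X_{\Q},\Jac^{r})$ is klt.
\end{enumerate}
\end{thm}

\begin{rem*}
By i), ii) and the Lang--Weil estimates, these conditions are also equivalent to the existence of a single bound for $h_{X}$ on all finite local rings whose additive group is generated by $r+1$ elements. If $X_{\Q}$ is geometrically irreducible, ii) gives $h_{X}(A)=1+O(q^{-1/2})$ uniformly in $A$.
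\end{rem*}

Our second result relates these conditions to Hodge theory. We say that $X$ has \emph{bounded counts in rank $r+1$} if it satisfies them.

\begin{thm}\label{thm:higher}
Let $X$ be as in Theorem \ref{thm:main} and let $k\geq0$.
\begin{enumerate}
\item[a)] If $X$ has bounded counts in rank $2k+1$, then $X_{\C}$ has $k$-rational singularities.
\item[b)] Suppose that all tangent spaces of $X_{\C}$ have dimension at most $d+c$. If $X_{\C}$ has $ck$-rational singularities, then $X$ has bounded counts in rank $k+1$.
\item[c)] If, for almost all $p$, the function $h_{X}$ is bounded on the finite quotients of $\Z_{p}[[s_{1},\dots,s_{k}]]$, then $X_{\C}$ has $k$-Du Bois singularities.
\end{enumerate}
For $k,c\geq1$, one cannot replace $2k+1$ by $2k$ in \textup{a)}, or $ck$ by $ck-1$ in \textup{b)}.
\end{thm}

For hypersurfaces we therefore have
\[
2k\text{-rational}\ \Longrightarrow\ \text{bounded counts in rank }2k+1\ \Longrightarrow\ k\text{-rational}.
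\]
For $k=0$ the two ends meet, which is Theorem \ref{thm:rankone}. For $k>0$ we do not obtain an exact arithmetic characterization of $k$-rationality, and the optimality statement shows that boundedness in a fixed rank cannot give one. A geometric consequence of b) and v) is that the jet schemes of order at most $k$ of a $k$-rational hypersurface have rational singularities.

The main point of Theorem \ref{thm:main} is that the single sequence of rings in iii) controls all rings of the same rank. There are two obstacles to this.

The first is that finite rings do not come in a family to which Theorems \ref{thm:AA} and \ref{thm:CGH} apply. A finite ring need not be free over any $\Z/p^{n}\Z$, and it is not given with a lift to characteristic zero. Moreover, the scheme of commutative algebra structures on a free module is in general singular and reducible (see \cite{Poo08}). We get around this by giving up associativity. Every finite local ring of rank $N$ is a quotient of a \emph{non-associative} algebra structure on $\Z_{q}^{N}$, and these structures form an affine space. The equations of $X$ still define a morphism $\Phi$ over this affine space, and $h_{X}(A)$ is an average of normalized fiber counts of $\Phi$. The classical degeneration of an algebra to a square-zero extension then spreads the (FRS) property from $D_{r}$ to the points that we need.

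The second obstacle is the finite set of bad primes. There we argue by compactness. An unbounded sequence of finite rings of bounded rank has a limit that is a finite $\Q_{q}$-algebra, possibly of smaller dimension. We apply Theorem \ref{thm:AA} at that limit, to a variant of $\Phi$.

Theorem \ref{thm:higher} follows from upper and lower bounds for the minimal exponent of $J_{B}X$ in terms of that of $X$. The upper bound comes from evaluating jets at a nearby point. The lower bound rests on a comparison of the minimal exponent of a function with the log canonical threshold of its gradient.

\section{Preliminaries}

\subsection{Preliminaries in algebraic geometry}\label{subsec:AG}

A \emph{chart} is a scheme of the form $M\cap\{f_{1}=\dots=f_{c}=0\}$, where $M\subseteq\A_{\Z}^{m}$ is open and $f_{i}\in\Z[x_{1},\dots,x_{m}]$, whose generic fiber has pure dimension $d=m-c$. We write $f=(f_{1},\dots,f_{c})$. After inverting finitely many primes, a scheme as in Theorem \ref{thm:main} is covered by finitely many charts. On a chart, $\Jac$ is generated by the maximal minors of the matrix $df$.

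Let $B$ be a finite algebra over an algebraically closed field, or a quotient of $\Z[s_{1},\dots,s_{k}]$ by a monomial ideal containing a power of each $s_{i}$. Then the functor $R\mapsto X(B\otimes R)$ is represented by a scheme $J_{B}X$ of finite type over the base ring (see \cite{Mus14}). If $B$ is free of rank $N$, then the generic fiber of $J_{B}X$ is locally cut out by $Nc$ equations in $Nm$ variables, with $m-c=d$. Hence all its components have dimension at least $Nd$, and it is a local complete intersection if its dimension is $Nd$. On a chart,
\[
T^{r}X=\{(x,v_{1},\dots,v_{r}):\ x\in M,\ f(x)=0,\ df(x)v_{j}=0\ \text{for all }j\}.
\]

We use the following facts in characteristic zero.
\begin{enumerate}
\item The (FRS) locus of a morphism between smooth varieties is open \cite{Elk78}. Such a morphism is flat wherever its fiber has the expected dimension.
\item A reduced Cohen--Macaulay variety $T$ with a resolution $\pi:W\to T$ has rational singularities if and only if $\pi_{*}\omega_{W}=\omega_{T}$. This is Kempf's criterion \cite[Lemma 5.12]{KM98}.
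\item If $Z$ is an irreducible subvariety of codimension $h\geq1$ in a normal Gorenstein variety, with ideal $I_{Z}$, then the pair defined by $I_{Z}^{h}$ is not klt at the generic point of $Z$. This follows from Skoda's theorem \cite[Section 9.6]{Laz04}, since $I_{Z}$ has a reduction with $h$ generators there.
\end{enumerate}

\subsection{Some facts on minimal exponents}\label{subsec:minexp}

Let $g$ be a nonzero regular function on a smooth irreducible complex variety, with $g(w)=0$. The \emph{minimal exponent} $\me_{w}(g)$ is the negative of the largest root of $b_{g,w}(s)/(s+1)$, where $b_{g,w}$ is the local Bernstein--Sato polynomial. It is infinite exactly when $dg(w)\neq0$. It equals $n/2$ for a nondegenerate quadratic form in $n$ variables, and $\min(\me_{w}(g),1)=\lct_{w}(g)$.

\begin{prop}\label{prop:facts}
Minimal exponents have the following properties.
\begin{enumerate}
\item If $\iota$ is a morphism of smooth varieties and $g\circ\iota\neq0$, then $\me_{z}(g\circ\iota)\leq\me_{\iota(z)}(g)$ \cite[Theorem E]{MP20}.
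\item The function $w\mapsto\me_{w}(g)$ is lower semicontinuous on $\{g=0\}$.
\item For functions in disjoint variables, $\me_{(w,w')}(g+g')=\me_{w}(g)+\me_{w'}(g')$ \cite{Sai94}.
\item If $g_{1},\dots,g_{n}$ vanish at $w$ and are not all zero, and $z_{1},\dots,z_{n}$ are new variables, then $\me_{(w,0)}(\sum z_{i}g_{i})=\lct_{w}(g_{1},\dots,g_{n})$ \cite[Corollary 1.2]{Mus22}.
\end{enumerate}
\end{prop}

Let $Y$ be defined by a regular sequence $f=(f_{1},\dots,f_{c})$ in a smooth complex variety $M$, and put $g(x,y)=y\cdot f(x)$ on $M\times\A^{c}$. Define
\begin{equation}\label{eq:delta}
\delta(Y):=\min\{\me_{(x,y)}(g):\ x\in Y,\ y\neq0\}-c.
\end{equation}
By \cite{CDMO24}, this is the minimal exponent of $Y$ minus its codimension, and it does not depend on the presentation. For a general local complete intersection we take the minimum over an open cover.

\begin{thm}[\cite{CDMO24,CDM24}]\label{thm:delta}
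A local complete intersection $Y$ has $k$-rational singularities if and only if $\delta(Y)>k$, and $k$-Du Bois singularities if and only if $\delta(Y)\geq k$. In particular, $Y$ has rational singularities if and only if $\delta(Y)>0$.
\end{thm}

\section{A criterion for rational singularities of generalized jet schemes}

In this section we prove that conditions iv), v) and vi) of Theorem \ref{thm:main} are equivalent.

\subsection{The Jacobian ideal}

\begin{prop}\label{prop:jac}
Conditions \textup{iv)} and \textup{vi)} are equivalent. In particular, if \textup{iv)} holds for $r$, then it holds for all smaller values.
\end{prop}

\begin{proof}
We work over $\C$ and on a chart, and write $T=T^{r}X$. We first show that each condition implies:
\begin{itemize}
\item[$(*)$] $X$ is normal and the part of $T$ over the smooth locus $X^{sm}$ is dense in $T$.
\end{itemize}

Assume iv). Then $T$ is normal, and so is $X$, because $\mathcal{O}_{X}$ is the degree zero part of $\mathcal{O}_{T}$. The preimage in $T$ of a connected component of $X$ is connected and normal, hence irreducible. This gives $(*)$.

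Assume vi). Let $Z$ be an irreducible locally closed subset of the singular locus, of codimension $h$ in $X$, on which $df$ has constant rank $c-e$. At the generic point of $Z$ we have $\Jac\subseteq I_{Z}^{e}$. By fact (3) of Section \ref{subsec:AG}, it follows that $re<h$. The preimage of $Z$ in $T$ therefore has dimension
\[
d-h+r(d+e)<(r+1)d.
\]
Every component of $T$ has dimension at least $(r+1)d$, so $(*)$ holds.

Now assume $(*)$. Then $T$ is a reduced local complete intersection of dimension $(r+1)d$. Choose a log resolution $Y\to X$ of $\Jac$ that is an isomorphism over $X^{sm}$, and write $\Jac\cdot\mathcal{O}_{Y}=\mathcal{O}_{Y}(-E)$. The maximal minors of $df$ are the Pl\"ucker coordinates of $\ker df$. Thus $\ker df$ extends from $X^{sm}$ to a subbundle $\mathcal{T}\subseteq\mathcal{O}_{Y}^{m}$, and the total space $W$ of $\mathcal{T}^{\oplus r}$ is a resolution of $T$.

Consider an open subset of $Y$ on which a minor $\Delta$ generates $\mathcal{O}_{Y}(-E)$, and let $I$ be the set of the $d$ coordinates that do not occur in $\Delta$. The coordinates $v_{j,i}$ with $i\in I$ trivialize $W$ there. The residue generators of $\omega_{X}$ and $\omega_{T}$ are, up to sign,
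\[
\frac{dx_{I}}{\Delta}\qquad\text{and}\qquad\frac{dx_{I}\wedge dv_{1,I}\wedge\dots\wedge dv_{r,I}}{\Delta^{r+1}}.
\]
So the divisor on $W$ of the generator of $\omega_{T}$ is the pullback of $K_{Y/X}-rE$. By Kempf's criterion, $T$ has rational singularities if and only if this divisor is effective. Its coefficients are integers, so this is the klt condition.
\end{proof}

\subsection{Non-associative algebras}\label{subsec:nonassoc}

Fix $N\geq1$. Let $P_{N}$ be the affine space over $\Z$ with coordinates $\mu_{ij}^{l}=\mu_{ji}^{l}$, where $1\leq i,j\leq N-1$ and $0\leq l\leq N-1$. A point $\mu\in P_{N}(R)$ defines a commutative bilinear product on $R^{N}=\bigoplus_{i=0}^{N-1}Re_{i}$, with unit $e_{0}$ and
\[
e_{i}e_{j}=\sum_{l}\mu_{ij}^{l}e_{l}\qquad(i,j\geq1).
\]
We do not require associativity. The point $\mu=0$ gives the algebra $D_{N-1}\otimes R$.

Fix once and for all an ordering and a bracketing of the factors of each monomial. A polynomial $f\in\Z[x_{1},\dots,x_{m}]$ then defines a map $f^{\mu}:(R^{N})^{m}\to R^{N}$, which is polynomial in $x$ and $\mu$. This construction commutes with unital homomorphisms of $R$-algebras. In particular, if $\pi$ is such a homomorphism from $(R^{N},\mu)$ to a commutative associative algebra, then
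\begin{equation}\label{eq:hom}
\pi(f^{\mu}(x))=f(\pi(x)).
\end{equation}
We write $x\in(R^{N})^{m}$ as $\sum x_{i}e_{i}$ with $x_{i}\in R^{m}$. To a chart $X=M\cap\{f=0\}$ we attach the morphism
\[
\Phi:\A^{Nm}\times P_{N}\longrightarrow\A^{Nc}\times P_{N},\qquad\Phi(x,\mu)=(f^{\mu}(x),\mu).
\]

Call $\mu$ \emph{triangular} if $\mu_{ij}^{l}=0$ unless $l>\max(i,j)$. Every $N$-dimensional local algebra over a field $K$ with residue field $K$ is given by a triangular $\mu$. Indeed, take for $e_{1},\dots,e_{N-1}$ a basis of the maximal ideal adapted to the filtration by its powers. In such a basis, $x_{0}$ is the image of $x$ over the residue field.

\begin{lem}\label{lem:open}
Let $X$ be a chart such that $T^{N-1}X_{\Q}$ is nonempty, of pure dimension $Nd$, and has rational singularities. Then there are an open subscheme $U\subseteq\{x_{0}\in M\}\subseteq\A^{Nm}\times P_{N}$ and a finite set of primes $S$ such that:
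\begin{enumerate}
\item $\Phi$ is (FRS) on $U_{\Q}$.
\item If $K$ is a field whose characteristic is not in $S$, $\mu\in P_{N}(K)$ is triangular, and $x\in(K^{N})^{m}$ satisfies $x_{0}\in X(K)$, then $(x,\mu)\in U(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w_{0}=0$ and $w_{i}=3^{i}$ for $i\geq1$. Rescaling the basis gives an action of $\mathbb{G}_{m}$,
\[
x_{i}\mapsto t^{w_{i}}x_{i},\qquad\mu_{ij}^{l}\mapsto t^{w_{l}-w_{i}-w_{j}}\mu_{ij}^{l},
\]
and $\Phi$ is equivariant for this action and the analogous one on its target. The locus where $\Phi_{\Q}$ is not (FRS) is therefore closed and invariant. Its closure $Z$ in $\A^{Nm}\times P_{N}$ is defined by a homogeneous ideal, so it is invariant as well. Let $U$ be the complement of $Z$ in $\{x_{0}\in M\}$. Then (1) holds.

Embed $X$ by $x_{0}\mapsto(x_{0}e_{0},0)$. Inside $\{x_{0}\in M\}$, the fiber of $\Phi$ over $(0,0)$ is $T^{N-1}X$. By hypothesis, $\Phi_{\Q}$ is (FRS) along this fiber. Hence $X\cap Z$ has empty generic fiber and lies over a finite set of primes $S$.

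Let $(x,\mu)$ be as in (2). Since $3^{l}>3^{i}+3^{j}$ for $l>\max(i,j)$, we have
\[
\lim_{t\to0}t\cdot(x,\mu)=(x_{0}e_{0},0)\notin Z.
\]
As $Z$ is closed and invariant, $(x,\mu)\notin Z$.
\end{proof}

\begin{cor}\label{cor:v}
Conditions \textup{iv)} and \textup{v)} are equivalent.
\end{cor}

\begin{proof}
Condition iv) is the case $B=D_{r}\otimes K$ of v). Conversely, assume iv). Since $J_{B\times B'}X=J_{B}X\times J_{B'}X$, we may take $B$ local, given by a triangular $\mu\in P_{N}(K)$. We may also assume that $X$ is a chart. Lemma \ref{lem:open} applies by Proposition \ref{prop:jac}. It shows that $J_{B}X$ is the fiber over $(0,\mu)$ of the (FRS) morphism $\Phi|_{U_{K}}$, whose relative dimension is $Nd$.
\end{proof}

\section{Proof of the main theorem}

Each of i) and ii) implies iii), since $D_{r}/p^{n}$ has rank $r+1$. By the previous section, it remains to prove that iii) implies iv), that iv) implies ii), and that v) implies i).

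\subsection{Boundedness implies rational singularities}

The case $B=D_{r}$ of the next lemma shows that iii) implies iv).

\begin{lem}\label{lem:bounded}
Let $B$ be a monomial quotient of $\Z[s_{1},\dots,s_{k}]$ that is free of finite rank $N\geq1$. If $n\mapsto h_{X}(B/p^{n})$ is bounded for almost all $p$, then $(J_{B}X)_{\Q}$ has pure dimension $Nd$ and rational singularities.
\end{lem}

\begin{proof}
Put $J=J_{B}X$, so that $h_{X}(B/p^{n})=|J(\Z/p^{n}\Z)|/p^{nNd}$. Suppose that $J_{\Q}$ has a component of dimension $e>Nd$. Then $J$ contains a nonempty locally closed subscheme that is smooth of relative dimension $e$ over $\Z$. By Chebotarev's theorem, this subscheme has an $\F_{p}$-point for infinitely many $p$. For such $p$, Hensel's lemma gives $|J(\Z/p^{n}\Z)|\geq p^{(n-1)e}$, contradicting the hypothesis.

Thus $J_{\Q}$ is a local complete intersection of pure dimension $Nd$, and $h_{X}(B/p^{n})=h_{J}(\Z/p^{n}\Z)$. Now apply Theorem \ref{thm:rankone} to $J$.
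\end{proof}

\subsection{Rational singularities imply boundedness}

\subsubsection{Presentations of finite rings}\label{subsubsec:pres}

Let $A$ be a finite local ring with residue field $\F_{q}$. Suppose that $a_{0}=1,a_{1},\dots,a_{N-1}$ generate $A$ as a $\Z_{q}$-module. Expressing the products $a_{i}a_{j}$ in these generators gives $\mu\in P_{N}(\Z_{q})$ such that $e_{i}\mapsto a_{i}$ is a surjective unital homomorphism $(\Z_{q}^{N},\mu)\to A$. Its kernel $L$ is a lattice. We call $(\mu,L)$ a \emph{presentation} of $A$.

Since $1\notin pA$, a presentation exists whenever $N$ is at least the rank of $A$. If $N$ equals the rank, then $L\subseteq p\Z_{q}^{N}$. In that case we can choose the generators so that the reduction $\overline{\mu}$, which describes $A/pA$, is triangular.

In the rest of this section, counts on open subschemes of $X$ are always normalized by $|A|^{d}$.

\subsubsection{Proof for almost all primes}

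\begin{prop}
Condition \textup{iv)} implies condition \textup{ii)}.
\end{prop}

\begin{proof}
A point of $X$ over a local ring lies in an open subscheme exactly when its closed point does. By inclusion--exclusion, we may therefore assume that $X$ is a chart with nonempty generic fiber. It suffices to treat rings of a fixed rank $N\leq r+1$. Take $U$ and $S$ from Lemma \ref{lem:open}, and enlarge $S$ so that the estimate of Theorem \ref{thm:CGH} holds for $\Phi|_{U}$ outside $S$. All implied constants below are independent of $A$ and $q$.

\textbf{Step 1:} Comparison of $A$ with $\overline{A}=A/pA$.

Choose a presentation $(\mu,L)$ with $L\subseteq p\Z_{q}^{N}$ and $\overline{\mu}$ triangular. Choose $n$ with $p^{n}\Z_{q}^{N}\subseteq L$, and put $L_{n}=L/p^{n}\Z_{q}^{N}$, so that $|L_{n}|=q^{nN}/|A|$.

Let $x\in(\Z_{q}/p^{n})^{Nm}$. By \eqref{eq:hom}, its image in $A^{m}$ lies in $X(A)$ if and only if $f^{\mu}(x)\in L_{n}^{c}$ and $\overline{x}_{0}\in M$. The first condition implies $f(\overline{x}_{0})=0$. Given the first, the second is therefore equivalent to $(x,\mu)\in U(\Z_{q}/p^{n})$, by Lemma \ref{lem:open}. Hence
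\[
|X(A)|\cdot|L_{n}|^{m}=\sum_{y\in L_{n}^{c}}\left|(\Phi|_{U})^{-1}(y,\mu)\right|,
\]
where the fibers are taken on $\Z_{q}/p^{n}$-points. Each $(y,\mu)$ reduces to $(0,\overline{\mu})$, and the set of $\F_{q}$-points of $U$ over $(0,\overline{\mu})$ is $X(\overline{A})$. By Theorem \ref{thm:CGH}, every summand equals $q^{nNd}(h_{X}(\overline{A})+O(1/q))$. Since $|L_{n}|^{c-m}q^{nNd}=|A|^{d}$, we get
\[
h_{X}(A)=h_{X}(\overline{A})+O(1/q).
\]

\textbf{Step 2:} Comparison of $\overline{A}$ with $\F_{q}$.

A point of $X(\F_{q})$ at which $df$ has rank $c$ has exactly $q^{(N-1)d}$ lifts to $\overline{A}$. Such points contribute equally to $h_{X}(\overline{A})$ and to $h_{X}(\F_{q})$. After enlarging $S$, there are $O(q^{d-1})$ other points in $X(\F_{q})$, because $X_{\Q}$ is reduced.

If $x\in X(\overline{A})$ lies over one of these other points, then $df(x):\overline{A}^{m}\to\overline{A}^{c}$ is not surjective, so $\Phi$ is not smooth at $(x,\overline{\mu})$. The fibers of $\Phi|_{U_{\Q}}$ are reduced. Hence the non-smooth locus of $\Phi|_{U}$ meets every fiber in characteristic zero in dimension at most $Nd-1$. By constructibility, the same holds in all characteristics outside a finite set, which we add to $S$. These intersections are open in affine varieties defined by equations of bounded degree, so they have $O(q^{Nd-1})$ points over $\F_{q}$. Thus $h_{X}(\overline{A})=h_{X}(\F_{q})+O(1/q)$.
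\end{proof}

\subsubsection{Proof for a fixed residue field}

\begin{prop}
Condition \textup{v)} implies condition \textup{i)}.
\end{prop}

\begin{proof}
We may assume that $X$ is closed in $\A_{\Z}^{m}$, with ideal $I$. Put $c=m-d$ and $N=r+1$. Suppose that $h_{X}(A_{i})\to\infty$ for a sequence of local rings $A_{i}$ of rank at most $N$ with residue field $\F_{q}$. Then $|A_{i}|\to\infty$.

\textbf{Step 1:} The limit algebra.

Choose presentations $(\mu_{i},L_{i})$ of $A_{i}$ on $\Z_{q}^{N}$, and write
\[
L_{i}=g_{i}\Bigl(\bigoplus_{j}p^{a_{ij}}\Z_{q}e_{j}\Bigr),\qquad g_{i}\in\mathrm{GL}_{N}(\Z_{q}).
\]
After passing to a subsequence, $\mu_{i}\to\mu$ and $g_{i}\to g$, and for each $j$ the sequence $a_{ij}$ is either constant or tends to infinity. Let $N'\geq1$ be the number of indices $j$ of the second kind. Let $\pi_{i}:\Z_{q}^{N}\to\Z_{q}^{N'}$ be $g_{i}^{-1}$ followed by the projection to those coordinates. Then $\pi_{i}$ converges to a surjection $\pi$, the lattices $\pi_{i}(L_{i})$ shrink to $0$, and
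\begin{equation}\label{eq:vol}
\vol(\pi_{i}(L_{i}))=C_{0}/|A_{i}|
\end{equation}
with $C_{0}$ independent of $i$. Here $\vol$ is the normalized Haar measure. There is also an integer $a$ such that $p^{a}\ker\pi_{i}\subseteq L_{i}$ for all $i$.

We claim that $\ker\pi$ is an ideal for $\mu$, with associative quotient. Any $z\in\ker\pi$ is the limit of the elements $z_{i}=g_{i}g^{-1}z\in\ker\pi_{i}$. For $u\in\Z_{q}^{N}$, the product $\mu_{i}(p^{a}z_{i},u)$ lies in $L_{i}$. Applying $\pi_{i}$ and passing to the limit gives $\pi(\mu(z,u))=0$. In the same way, the associators of $\mu_{i}$ lie in $L_{i}$, so those of $\mu$ lie in $\ker\pi$. This proves the claim.

Thus $B=(\Z_{q}^{N}/\ker\pi)[1/p]$ is a commutative associative $\Q_{q}$-algebra of dimension $N'\leq r+1$.

\textbf{Step 2:} A local estimate.

Let $\Sigma_{i}\subseteq\Z_{q}^{Nm}$ be the preimage of $X(A_{i})$, so that $h_{X}(A_{i})=\vol(\Sigma_{i})|A_{i}|^{c}$. We show that every $x\in\Z_{q}^{Nm}$ has a neighborhood $V$ such that
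\begin{equation}\label{eq:local}
\vol(\Sigma_{i}\cap V)=O(|A_{i}|^{-c})\qquad\text{as }i\to\infty.
\end{equation}
By compactness, this contradicts $h_{X}(A_{i})\to\infty$. Note that by \eqref{eq:hom},
\begin{equation}\label{eq:in}
\pi_{i}(f^{\mu_{i}}(x'))\in\pi_{i}(L_{i})\qquad\text{for all }x'\in\Sigma_{i}\text{ and }f\in I.
\end{equation}

Suppose first that $\pi(x)\notin X(B)$. Then $\pi(f^{\mu}(x))\neq0$ for some $f\in I$. By continuity and \eqref{eq:in}, a small neighborhood of $x$ misses $\Sigma_{i}$ for all large $i$.

Now suppose that $\pi(x)\in X(B)$. The image of the corresponding map $\operatorname{Spec}B\to X_{\Q}$ is a finite set. The conormal sheaf of $X_{\Q}$ is locally free of rank $c$, hence free near this set. So there are $f_{1},\dots,f_{c}\in I$ that generate $I_{\Q}$ near it. Consider the morphism of affine spaces
\[
\Psi(x',\mu',\pi')=\bigl(\pi'(f_{1}^{\mu'}(x')),\dots,\pi'(f_{c}^{\mu'}(x')),\ \mu',\ \pi'\bigr),
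\]
where $x'\in\A^{Nm}$, $\mu'\in P_{N}$, and $\pi'$ is an $N'\times N$ matrix. By \eqref{eq:hom}, its geometric fiber through $(x,\mu,\pi)$ is isomorphic, near that point, to an open subset of
\[
J_{B\otimes\overline{\Q}_{q}}X\times\A^{(N-N')m}.
\]
By v), this scheme has rational singularities and has the expected dimension $Nm-N'c$. Hence $\Psi$ is (FRS) at $(x,\mu,\pi)$.

By Theorem \ref{thm:AA}, there are compact open neighborhoods $V$ of $x$ and $V'$ of $(\mu,\pi)$ such that $\Psi$ pushes the Haar measure on $V\times V'$ to a measure with density at most some constant $C$. For a lattice $\Lambda\subseteq\Z_{q}^{N'}$, the volume of
\[
\{x'\in V:\ \pi'(f_{l}^{\mu'}(x'))\in\Lambda\ \text{for }l=1,\dots,c\}
\]
is a locally constant function of $(\mu',\pi')\in V'$. It therefore equals its average over a small ball, and that average is at most $C\vol(\Lambda)^{c}$. For large $i$, take $(\mu',\pi')=(\mu_{i},\pi_{i})$ and $\Lambda=\pi_{i}(L_{i})$. Then \eqref{eq:in} and \eqref{eq:vol} give \eqref{eq:local}.
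\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Higher rational singularities}

We now prove Theorem \ref{thm:higher}. In Sections \ref{subsec:upper} and \ref{subsec:lower}, $X$ denotes a complex local complete intersection of pure dimension $d$.

\subsection{Boundedness implies higher rational singularities}\label{subsec:upper}

For hypersurfaces, the first part of the next proposition is close to the lower bound for the minimal exponent found by Cluckers and Musta\c{t}\u{a} \cite{CM19}. The argument below works in every codimension and gives both parts at once.

\begin{prop}\label{prop:upper}
Let $B=\C[s_{1},\dots,s_{k}]/\mathfrak{b}$ have finite dimension $N$, with $k\geq1$. Suppose that $J_{B}X$ has pure dimension $Nd$ and rational singularities.
\begin{enumerate}
\item If $\mathfrak{b}=(s_{1},\dots,s_{k})^{2}$, then $\delta(X)>k/2$.
\item If $\mathfrak{b}=(s_{1}^{a},\dots,s_{k}^{a})$ with $a\geq2$, then $\delta(X)>k-k/a$.
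\end{enumerate}
\end{prop}

\begin{proof}
Put $\theta=k/2$ in the first case and $\theta=k/a$ in the second. Let $b_{j}$ be the monomial generators of $\mathfrak{b}$. The function $\sum_{j}b_{j}(\sigma)z_{j}$ has minimal exponent at most $\theta$ at every point with $\sigma=0$. Indeed, by semicontinuity it suffices to take $z$ general. There the function is analytically equivalent to $\sum\sigma_{i}^{2}$ in the first case and to $\sum\sigma_{i}^{a}$ in the second.

Locally, write $X=M\cap\{f=0\}$ with $M\subseteq\A^{m}$ open and $f=(f_{1},\dots,f_{c})$, where $c=m-d$. Put $g=y\cdot f$. Let $s^{u}$, $u\in\Lambda$, be the monomial basis of $B$. For $x(s)=\sum_{u\in\Lambda}x_{u}s^{u}$, we have an identity of polynomials
\begin{equation}\label{eq:taylor}
f(x(s))=\sum_{u\in\Lambda}F_{u}(x)s^{u}+\sum_{j}b_{j}(s)R_{j}(x,s),
\end{equation}
where $F_{u}$ and $R_{j}$ take values in $\C^{c}$. The scheme $J_{B}X$ is defined by the $F_{u}$. Put $G=\sum_{u}y_{u}\cdot F_{u}$.

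Fix $x^{*}\in X$ and $y^{*}\neq0$. We may assume that the first coordinate of $y^{*}$ is nonzero. Let $w$ be the point with $x_{0}=x^{*}$, $y_{0}=y^{*}$, and $x_{u}=0$, $y_{u}=0$ for $u\neq0$. By the hypothesis and Theorem \ref{thm:delta},
\begin{equation}\label{eq:Glower}
\me_{w}(G)>Nc.
\end{equation}

Let $u(i)\in\Lambda$ be the exponent of the monomial $s_{i}$. Near $w$, define
\[
\sigma_{i}=\frac{y_{u(i),1}}{y_{0,1}},\qquad\eta_{u}=y_{u}-\sigma^{u}y_{0}\quad(u\neq0).
\]
The first coordinate of each $\eta_{u(i)}$ vanishes identically. Substituting $s=\sigma$ in \eqref{eq:taylor} gives
\[
G=g(x(\sigma),y_{0})-\sum_{j}b_{j}(\sigma)\,y_{0}\cdot R_{j}(x,\sigma)+\sum_{u\neq0}\eta_{u}\cdot F_{u}.
\]
The last sum consists of $\ell=(N-1)c-k$ products of two functions, each of which vanishes at $w$. So near $w$, the function $G$ is the pullback of the following sum in disjoint variables:
\[
g(x,y)+\sum_{j}b_{j}(\sigma)z_{j}+\sum_{i=1}^{\ell}\xi_{i}\zeta_{i}.
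\]
The image of $w$ has $(x,y)=(x^{*},y^{*})$, $\sigma=0$ and $\xi=\zeta=0$. Parts (1) and (3) of Proposition \ref{prop:facts} give
\[
\me_{w}(G)\leq\me_{(x^{*},y^{*})}(g)+\theta+(N-1)c-k.
\]
Together with \eqref{eq:Glower}, this yields $\me_{(x^{*},y^{*})}(g)-c>k-\theta$, as required.
\end{proof}

\subsection{Higher rational singularities imply boundedness}\label{subsec:lower}

Musta\c{t}\u{a} \cite{Mus26} proved that $\me_{w}(g)\leq\lct_{w}(\mathfrak{a})$ whenever $g\in\mathfrak{m}_{w}\mathfrak{a}$ for an ideal $\mathfrak{a}\subseteq\mathfrak{m}_{w}$. We need this inequality for the ideal of partial derivatives, for which that containment can fail. It is a weak form of an inequality asked about by D.~Kim (see \cite{Mus26}). As in Musta\c{t}\u{a}'s proof, we introduce auxiliary linear variables.

\begin{lem}\label{lem:gradient}
Let $g$ be a nonzero regular function on a smooth irreducible complex variety of dimension $n$, with $g(w)=0$ and $dg(w)=0$. Then $\me_{w}(g)\leq\lct_{w}(\partial_{1}g,\dots,\partial_{n}g)$.
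\end{lem}

\begin{proof}
Denote the two sides by $\alpha$ and $\lambda$, and note that $0<\lambda\leq n$. In local coordinates $z$, put
\[
F(z,v)=g(z)+v\cdot\nabla g(z),\qquad v\in\C^{n}.
\]
Restriction to $v=0$ shows that $\me_{(w,0)}(F)\geq\alpha$. Choose smooth functions $\phi_{1},\phi_{2}\geq0$ with small supports, such that $\phi_{1}(w)>0$, $\phi_{2}(0)>0$, and $\phi_{2}$ is radial. Set
\[
Z(s)=\frac{1}{\Gamma(s+1)}\int|F(z,v)|^{2s}\phi_{1}(z)\phi_{2}(v)\,dz\,dv.
\]
The integral becomes entire after division by $\prod\Gamma(s+\beta)$, where $-\beta$ runs over the roots of the Bernstein--Sato polynomial of $F$ near $(w,0)$, with multiplicity \cite[Section 5.3]{Igu00}. Hence $Z$ is holomorphic for $\operatorname{Re}s>-\alpha$.

Let $\rho(u)=\int_{\C^{n-1}}\phi_{2}(u,v')\,dv'$, and define
\[
K(s,\zeta)=\frac{1}{\Gamma(s+1)}\int_{\C}|u|^{2s}\rho(u-\zeta)\,du.
\]
The distribution $|u|^{2s}/\Gamma(s+1)$ is entire in $s$, so $K$ is smooth in $(s,\zeta)$ and entire in $s$. Since $\phi_{2}$ is radial, for $\operatorname{Re}s>0$ we have
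\[
Z(s)=\int|\nabla g|^{2s}\,K\Bigl(s,\frac{g}{|\nabla g|}\Bigr)\phi_{1}\,dz.
\]

\L ojasiewicz's gradient inequality gives $|g|\leq C|\nabla g|^{1+\eta}$ near $w$, for some $\eta>0$. Thus $K(s,g/|\nabla g|)-K(s,0)=O(|\nabla g|^{\eta})$, locally uniformly in $s$. It follows that for $\operatorname{Re}s>-\lambda$,
\begin{equation}\label{eq:Z}
Z(s)=K(s,0)\int|\nabla g|^{2s}\phi_{1}\,dz+H(s),
\end{equation}
where $H$ is holomorphic for $\operatorname{Re}s>-\lambda-\eta/2$.

Averaging $|v_{1}|^{2s}$ over spheres gives
\[
K(s,0)=\frac{\Gamma(n)}{\Gamma(s+n)}\int_{\C^{n}}|v|^{2s}\phi_{2}(v)\,dv.
\]
This is positive for real $s>-n$, and at $s=-n$ it is a positive multiple of $\phi_{2}(0)$. So $K(-\lambda,0)>0$. The integral in \eqref{eq:Z} tends to $+\infty$ as $s$ decreases to $-\lambda$, because $|\nabla g|^{-2\lambda}$ is not integrable near $w$. Therefore $Z$ has a pole at $-\lambda$, and $\alpha\leq\lambda$.
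\end{proof}

\begin{prop}\label{prop:lower}
Let $X$ be defined by a regular sequence $f=(f_{1},\dots,f_{c})$ in a smooth variety $M$, and let $r\geq1$. If $\delta(X)>cr$, then $T^{r}X$ has pure dimension $(r+1)d$ and rational singularities.
\end{prop}

\begin{proof}
We may assume that $M$ has \'etale coordinates. Put $g=y\cdot f$. By hypothesis, $\me_{(x,y)}(g)>c(r+1)$ for $x\in X$ and $y\neq0$. At those points which are critical for $g$, Lemma \ref{lem:gradient} gives
\begin{equation}\label{eq:lct}
\lct_{(x,y)}(\nabla g)>c(r+1).
\end{equation}

\textbf{Step 1:} The dimension.

Let $Z\subseteq X$ be irreducible and locally closed, of codimension $h$ in $X$, with $df$ of constant rank $c-e$ on $Z$, where $1\leq e\leq c$. The pairs $(x,y)$ with $x\in Z$, $y\neq0$ and $y\cdot df(x)=0$ are critical for $g$. They form a set of codimension $h+2c-e$ in $M\times\A^{c}$. The log canonical threshold of an ideal is at most the codimension of its zero set, so \eqref{eq:lct} gives
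\[
h>c(r-1)+e\geq re.
\]
The preimage of $Z$ in $T^{r}X$ thus has dimension $d-h+r(d+e)<(r+1)d$. Hence $T^{r}X$ is a complete intersection of codimension $c(r+1)$.

\textbf{Step 2:} The singularities.

By Theorem \ref{thm:delta}, we must show that
\[
G=y_{0}\cdot f(x)+\sum_{j=1}^{r}y_{j}\cdot df(x)v_{j}
\]
has minimal exponent greater than $c(r+1)$ at every point with $(x,v)\in T^{r}X$ and $(y_{0},\dots,y_{r})\neq0$. We use scalings that preserve $G$ up to a constant factor. By semicontinuity, passing to a limit under such a scaling cannot increase the minimal exponent.

Suppose that $y_{1}=\dots=y_{r}=0$. The scaling $(v_{j},y_{j})\mapsto(tv_{j},t^{-1}y_{j})$ for $j\geq1$ lets us assume that $v=0$. The restriction of $G$ to $v=0$ is $g(x,y_{0})$, with $y_{0}\neq0$. The bound follows from Proposition \ref{prop:facts}(1).

Otherwise we may suppose that $y_{1}\neq0$. The scaling $(y_{0},v)\mapsto(ty_{0},tv)$ lets us assume that $y_{0}=0$ and $v=0$. The restriction of $G$ to $v_{2}=\dots=v_{r}=0$ is
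\[
y_{0}\cdot\nabla_{y}g(x,y_{1})+v_{1}\cdot\nabla_{x}g(x,y_{1}).
\]
If $(x,y_{1})$ is not critical for $g$, this function has nonzero differential at our point. If it is critical, the minimal exponent of this function is $\lct_{(x,y_{1})}(\nabla g)$, by Proposition \ref{prop:facts}(4). In both cases the bound follows from Proposition \ref{prop:facts}(1) and \eqref{eq:lct}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}}

For $k=0$, all three parts follow from Theorems \ref{thm:rankone} and \ref{thm:delta}. Let $k\geq1$.

In a), condition iv) holds with $r=2k$. Proposition \ref{prop:upper}(1) gives $\delta(X_{\C})>k$, so $X_{\C}$ is $k$-rational.

In b), $X_{\C}$ is locally defined by a regular sequence of length at most $c$ in a smooth variety, and $\delta(X_{\C})>ck$. Proposition \ref{prop:lower} gives condition iv) with $r=k$.

In c), apply Lemma \ref{lem:bounded} to $B=\Z[s_{1},\dots,s_{k}]/(s_{1}^{a},\dots,s_{k}^{a})$. Proposition \ref{prop:upper}(2) gives $\delta(X_{\C})>k-k/a$ for every $a\geq2$. Hence $\delta(X_{\C})\geq k$, and $X_{\C}$ is $k$-Du Bois.

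The following example proves the optimality statement.

\begin{example}\label{ex:cones}
Let $X\subseteq\A_{\Z}^{m}$ be defined by $c$ forms of degree $D\geq2$ that cut out a smooth complete intersection of positive dimension in $\mathbb{P}_{\Q}^{m-1}$. Then $\delta(X_{\C})=m/D-c$ (see \cite{CDMO24}). The blow-up of the vertex is a log resolution of $\Jac$. Its exceptional divisor has log discrepancy $m-cD$, and $\Jac$ vanishes along it to order $c(D-1)$. By vi), $X$ has bounded counts in rank $r+1$ if and only if
\[
m>cD+rc(D-1).
\]

A nondegenerate quadric in $m$ variables therefore has bounded counts exactly in the ranks up to $m-2$. For $m=2k+2$, it has bounded counts in rank $2k$, while $\delta=k$, so it is not $k$-rational.

Now take $D>ck$ and $m=cD+kc(D-1)$. Then $X$ does not have bounded counts in rank $k+1$. However, $\delta=ck-ck/D>ck-1$, so $X_{\C}$ is $(ck-1)$-rational.
\end{example}

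\end{document}
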